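\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbf{d}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\polylog}{\operatorname{polylog}}

\begin{document}
\title{Approximating $k$-Means and $k$-Median Clustering\\ in Linear Time for Every $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that $(1+\eps)$-approximate $k$-median and $k$-means clusterings of $n$ points in $\R^d$ can be computed in expected \emph{linear} time, for fixed $d$ and $\eps$ and for \emph{every} $k$. No extra centers are used, and the spread of the input is arbitrary. Earlier schemes either restrict $k$ or lose a polylogarithmic factor.

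The main tool is a linear-time decomposition of the input into pieces that interact only through the budget $k$, and that need only $2^{O(\eps^{-1}\log\eps^{-1})}$ centers each. It gives running time $2^{\widetilde O(1/\eps^{d-1})}\,n$ for both problems, and $O(n)+2^{\widetilde O(1/\eps^{d-1})}\,k$ for $k$-median.
\end{abstract}

\section{Introduction}

Given $n$ points in $\R^d$, the \emph{geometric $k$-median} problem asks for $k$ centers, anywhere in $\R^d$, minimizing the total distance from the points to their closest centers. In \emph{$k$-means} the distances are squared. Both problems are NP-hard already in the plane, so the basic question in low dimension is how fast a $(1+\eps)$-approximation can be found. Har-Peled and Mazumdar \cite{HM04} used coresets to show that linear time is enough when $k$ is small. This paper removes the restriction on $k$.

Throughout, $d\ge2$ is a constant, and
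\[
\varrho=\exp\Bigl(O\bigl((\eps^{-1}\log\eps^{-1})^{d-1}\bigr)\Bigr).
\]

\begin{table}[t]
\centering\small
\begin{tabular}{|l||l|l|}
\hline
Problem & Earlier bounds & This paper\\ \hline\hline
Constant factor & $O(n+k^5\log^9n)$ \cite{HM04} & $O(n)$ [Theorem~\ref{t:const}]\\ \hline
$k$-median & $O(n+k^5\log^9n+\varrho k^2\log^5n)$ \cite{HM04} & $O(n+\varrho k)$ [Theorem~\ref{t:median}]\\
 & $2^{\widetilde O(1/\eps^{d-1})}n\polylog n$ \cite{CKSS26} & \\ \hline
$k$-means & $O(n)+(k\eps^{-1}\log n)^{O(k)}$ \cite{HM04} & $O(n)+2^{2^{\widetilde O(1/\eps)}}k$ [Theorem~\ref{t:means}]\\
 & $2^{\widetilde O(1/\eps^{d-1})}n\polylog n$ \cite{CKSS26} & $2^{\widetilde O(1/\eps^{d-1})}n$ [Theorem~\ref{t:means}]\\ \hline
\end{tabular}
\caption{Expected running times. The new algorithms always return at most $k$ centers, and meet their approximation guarantee with probability at least $9/10$.}
\label{tab}
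\end{table}

\smallskip\noindent{\bf $k$-median clustering.}
The first approximation scheme in the plane is due to Arora, Raghavan and Rao \cite{ARR98}. Kolliopoulos and Rao \cite{KR07} obtained near-linear time in any fixed dimension. Running their algorithm on a coreset, Har-Peled and Mazumdar separated the term in $n$ from the terms in $k$ and $\eps$. Their bound is linear for $k$ up to roughly $n^{1/5}$.

\smallskip\noindent{\bf $k$-means clustering.}
The early schemes \cite{Mat00,HM04} are exponential in $k$. Polynomial time for all $k$ was reached by local search \cite{CKM19,FRS19}, and near-linear time by Cohen-Addad, Feldmann and Saulpic \cite{CFS21}. The best bound we know for unrestricted $k$, for both problems, is the $2^{\widetilde O(1/\eps^{d-1})}n\polylog n$ of Cohen-Addad, Karthik, Saulpic and Schwiegelshohn \cite{CKSS26}. They also show that the exponent is essentially optimal under Gap-ETH, for $k$-means with prescribed candidate centers.

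\paragraph{Our results.}
We eliminate all logarithmic factors in $n$ and $k$; see Table~\ref{tab}. This settles the dependence on the input size, as Bartal and Gottlieb \cite{BG13} did for Euclidean TSP. We are not aware of an earlier linear-time algorithm for all $k$, even for a constant factor.

Coresets alone cannot give such a result. They have at least $k$ points, so a near-linear scheme run on one still takes $k\polylog k$ time. We therefore reduce $k$, instead of $n$. In linear time we open a few centers, called \emph{guards}, and split the points into \emph{pieces}. In some near-optimal solution, every other center serves only one piece, and every piece uses a number of centers that depends only on $\eps$ (Theorem~\ref{t:pieces}). Known algorithms then solve the pieces, and a knapsack problem with small weights distributes the budget.

The difficulty is that the budget is exact. A single missing center can increase the cost by an unbounded factor, so one cannot simply pay for the boundaries with $\eps k$ extra centers. We first find the \emph{price} of a center, that is, the rate at which centers can be traded for cost near the budget $k$. This price determines both how many guards are affordable and how many centers a piece can usefully hold.

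Several ingredients are adapted from earlier work. The greedy ordering and the disjointness argument in Section~\ref{s:const} follow Mettu and Plaxton \cite{MP03}, in a form close to that of Dupr\'e la Tour and Saulpic \cite{DS24}. Exchanging a few optimal centers for centers of an approximate solution is an idea of \cite{CKM19,CFS21}. Our regions combine shifted grids \cite{HoM85} with a random partition of scales, as in \cite{FRS19}. The knapsack step is a proximity argument in the spirit of \cite{EW20}.

Section~\ref{s:const} gives the constant factor approximation, and Section~\ref{s:pieces} the decomposition. Sections~\ref{s:median} and~\ref{s:means} derive the two approximation schemes. Section~\ref{s:concl} lists what remains open.

\section{Preliminaries}

We use the real RAM with constant-time floor, logarithm and hashing of grid cells, as in \cite{HM04,HR15}, together with the usual operations on $O(\log n)$-bit words. Some such assumption is needed. For $k=n-1$, any approximation decides element distinctness, which takes $\Omega(n\log n)$ time in algebraic computation trees.

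\begin{defn}[Clustering]
Let $z=1$ for $k$-median and $z=2$ for $k$-means. For a multiset $Q$ and a set $C$, let $\D(q,C)=\min_{c\in C}\|q-c\|$ and $\cost(Q,C)=\sum_{q\in Q}\D(q,C)^z$. For the input $P$ we write $\cost(C)=\cost(P,C)$ and $\opt=\min_{|C|\le k}\cost(C)$.
\end{defn}

We assume that $1/\eps$ is a sufficiently large power of two, and we aim for the ratio $1+O(\eps)$. We also assume $n\ge1/\eps$, since smaller inputs can be passed directly to the algorithms quoted in Sections~\ref{s:median} and~\ref{s:means}. Hidden constants depend only on $d$. Minkowski's inequality gives the following.

\begin{observation}\label{o:move}
If the distance from each point $p$ to its center changes by at most $\delta_p$, then the $z$th root of the total cost changes by at most $(\sum_p\delta_p^z)^{1/z}$.
\end{observation}

\begin{lemma}\label{l:grid}
We may assume that $P$ is a multiset with integer coordinates in $[0,n^{O(1)}]$, that it has more than $k$ distinct locations, and that distinct locations are at $\ell_\infty$-distance at least $50$. The reduction takes expected $O(n)$ time, fails with probability $O(1/n^2)$, and multiplies any constant approximation ratio by $1+O(1/n^2)$.
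\end{lemma}

\begin{proof}
Har-Peled and Raichel \cite{HR15} compute a $2$-approximate $k$-center clustering in expected $O(n)$ time, for any $k$. Let $L$ be its radius. If $L=0$ we are done. Otherwise $L/4\le\opt^{1/z}\le nL$.

Overlay a randomly shifted grid of side $n^4L$. Every point is within $nL$ of its optimal center, so with probability $1-O(1/n^2)$ none is separated from it. Translate the nonempty grid cells into a row, leaving gaps of $n^4L$. The optimum does not increase. In a solution of cost $O(\opt)$, each center serves only one cell, so such a solution can be translated back.

Finally, round all coordinates to multiples of $L/n^3$ and rescale. By Observation~\ref{o:move}, rounding changes the $z$th root of any cost by $O(L/n^2)$. In particular the optimum stays positive.
\end{proof}

Let $U=n^{O(1)}$ be a power of two exceeding all coordinates. Translate $P$ by a random vector in $\{0,\dots,U-1\}^d$, and consider the quadtree with root $[0,2U)^d$. Its half-open \emph{cells} of level $i\in\mathbb Z$ have side $2^i$. For such a cell $\square$, let $n(\square)$ be the number of points in it, and let $\N_r(\square)$ be the concentric cube of side $(2r+1)2^i$.

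\begin{defn}[Essential cells]
A nonempty cell $\square$ is \emph{branching} if it has at least two nonempty children. It is \emph{crowded} if $\N_{40}(\square)\setminus\square$ contains a point of $P$. It is \emph{essential} if it is branching or crowded.
\end{defn}

If a nonempty cell $\square$ is not essential, then all points of $P$ in $\N_{40}(\square)$ lie in one child of $\square$, and this child is not crowded. No cell of level at most $0$ is essential. The next lemma is proved in Appendix~\ref{a:tree}.

\begin{lemma}\label{l:tree}
The expected number of essential cells is $O(n)$. In expected $O(n)$ time one can list them, build the compressed quadtree, and order $P$ so that the points of every cell are consecutive. After that:
\begin{enumerate}
\item[(i)] From a nonempty cell $\square$ one reaches in constant time its parent, its nonempty children, the nonempty cells of its level in $\N_{40}(\square)$, and the node of the compressed quadtree that holds the same points.
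\item[(ii)] For any nonempty $Y\subseteq P$, one can find in expected $O(n)$ time, for every $p\in P$, a point of $Y$ within distance $4\sqrt d\,\D(p,Y)$. For $p\notin Y$ one also gets a cell of side $\Theta(\D(p,Y))$ containing $p$.
\end{enumerate}
\end{lemma}

\section{A Constant Factor Approximation in Linear Time}\label{s:const}

We order the locations of $P$ so that every prefix is a good clustering, and attach to each location a number that measures what it is worth.

\subsection{The construction}

The \emph{value} of a cell of level $i$ is $\val(\square)=n(\square)2^{iz}$. The \emph{successor} of a nonempty cell $\square$ is the cell of level $i-1$ in $\N_2(\square)$ that has the most points, with ties broken in a fixed way. Starting at $\square$ and taking successors gives its \emph{chain}. From level $0$ on, the chain contains a single location of $P$, the \emph{mode} of $\square$.

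After $u$ steps the chain extends at most $4\cdot2^i(1-2^{-u})$ beyond $\square$ in the $\ell_\infty$ norm. Hence
\begin{equation}\label{e:drift}
\N_1(\square')\subseteq\N_4(\square)\qquad\text{for every cell $\square'$ in the chain of $\square$.}
\end{equation}
In particular, the mode lies in $\N_4(\square)$.

A nonempty cell $\square$ is \emph{available} if $\N_{40}(\square)$ contains no center chosen so far. In step $t$, take an available cell $h_t$ of maximum value $f_t$, and choose its mode $a_t$ as the next center. Continue until all locations are chosen, and let $f_t=0$ afterwards. Then $f_1\ge f_2\ge\cdots$. Write $A_j=\{a_1,\dots,a_j\}$.

This takes expected linear time. The mode of a nonessential cell is that of the branching cell, or the single location, that holds the same points. So all modes can be computed bottom-up, in constant time per essential cell.

If an available cell has a nonessential parent, then the parent is available too and has a larger value. Thus every $h_t$ is the root or a child of an essential cell. The values of these cells are integers bounded by $n^{O(1)}$. We radix sort them and scan them once, in decreasing order.

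To test availability, we flag the nodes of the compressed quadtree that contain a center. A new center flags its ancestors until it meets one already flagged, for $O(n)$ work in total.

\subsection{Proof of correctness}

\begin{lemma}\label{l:gain}
For every $j\ge1$ and every $c\in\R^d$,
\[
\sum_{p\in P}\max\bigl\{0,\ \D(p,A_j)^z-\|p-c\|^z\bigr\}=O(f_{j+1}).
\]
\end{lemma}

\begin{proof}
Let $D=\D(c,A_j)$, and assume $D>0$. A contributing point $p$ has $\|p-c\|<\D(p,A_j)$, and hence $\D(p,A_j)>D/2$. Group these points by the condition $r<\D(p,A_j)\le2r$, for $r=D/2,D,2D,\dots$

The group of $r$ lies within $2r$ of $c$. So it is covered by $O(1)$ nonempty cells of side $\Theta(r)$, each meeting the group and having side at most $r/(41\sqrt d)$. These cells are available after step $j$, so the group has $O(f_{j+1}/r^z)$ points. Each contributes at most $zD(2r)^{z-1}$. The group contributes $O(f_{j+1}D/r)$, and these bounds form a geometric series.
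\end{proof}

Fix $j$ and a number $0<\phi\le f_j$. For $t\le j$, let $c_t$ be the last cell of value at least $\phi$ in the chain of $h_t$. It exists because values tend to zero along a chain. Let $V_t$ be the union of the cubes $\N_1(\square)$ over $c_t$ and all later cells $\square$ of this chain.

\begin{lemma}\label{l:disjoint}
The sets $V_1,\dots,V_j$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Suppose that $y\in V_t\cap V_u$ with $t<u$. Say $y\in\N_1(\square)$, where $\square$ has level $i$ and is $c_t$ or a later cell of its chain. Let $h_u$ have level $l$.

By \eqref{e:drift}, $y\in\N_4(h_u)$ and $\|y-a_t\|_\infty\le6\cdot2^i$. Since $h_u$ was available, $a_t\notin\N_{40}(h_u)$. Hence $6\cdot2^i\ge36\cdot2^l$.

All of $h_u$ is within $\ell_\infty$-distance $5\cdot2^l<2^i$ of $y$. So the ancestor of $h_u$ at level $i-1$ lies in $\N_2(\square)$. Its value is at least $f_u\ge\phi$. The successor of $\square$ therefore has value at least $\phi$, which contradicts the choice of $c_t$.
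\end{proof}

\begin{lemma}\label{l:bounds}
For every $j\ge1$ and every finite nonempty $C\subseteq\R^d$,
\begin{align}
\cost(C)&\ge(j-|C|)\,f_j,\label{e:lower}\\
\cost(A_j)&=O\bigl(\cost(C)+\max\{0,|C|-j\}\,f_{j+1}\bigr).\label{e:upper}
\end{align}
\end{lemma}

\begin{proof}
If $\N_1(\square)$ contains no center of $C$, the points in $\square$ pay at least $\val(\square)$. So if $e$ of the sets $V_t$ miss $C$, then $\cost(C)\ge e\phi$. Taking $\phi=f_j$ gives \eqref{e:lower}, which is trivial if $f_j=0$.

For \eqref{e:upper}, we may assume $f_{j+1}>0$, and we take $\phi=f_{j+1}$. For $c\in C$ let $D_c=\D(c,A_j)$, and let $m_c$ count the points at distance less than $D_c/(6\sqrt d)$ from $c$. These points are within $2D_c$ of $A_j$. Any other point $p$ has $\D(p,A_j)\le(1+6\sqrt d)\|p-c\|$. Thus
\[
\cost(A_j)=O\Bigl(\cost(C)+\sum_{c\in C}m_cD_c^z\Bigr).
\]
By Lemma~\ref{l:gain}, every term of the sum is $O(\phi)$.

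Call $c$ \emph{lonely} if it is the only center of $C$ in some $V_t$. Exactly $j-e$ of the sets $V_t$ meet $C$, so at most $2(|C|-j+e)$ centers are not lonely. As $e\phi\le\cost(C)$, their terms are within the claimed bound.

Let $c\in V_t$ be lonely. If $c=a_t$, its term is zero. Otherwise, let $\square$ be the last cell of the chain of $c_t$ with $c\in\N_1(\square)$. Let $i$ be its level and $\square'$ its successor. Then $D_c\le\|c-a_t\|\le6\sqrt d\,2^i$. So the points counted by $m_c$ lie in $\N_2(\square)$, and $m_c\le10^dn(\square')$. This gives $m_cD_c^z=O(\val(\square'))$.

The cube $\N_1(\square')\subseteq V_t$ contains no center of $C$, so the points in $\square'$ pay at least $\val(\square')$. By Lemma~\ref{l:disjoint}, different lonely centers charge different points.
\end{proof}

Applying \eqref{e:upper} with $j=k$ to an optimal solution, and using Lemma~\ref{l:grid}, we obtain the following.

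\begin{theorem}[Constant factor]\label{t:const}
For every $k$, one can compute in expected $O(n)$ time a set of at most $k$ centers whose $k$-median, or $k$-means, cost is $O(\opt)$ with probability $1-O(1/n^2)$.
\end{theorem}

\section{Small Pieces from Approximate Clustering}\label{s:pieces}

From now on the quadtree is fixed, and probabilities refer to the new random choices below.

\subsection{The construction}

\paragraph{The price of a center.}
Apply Lemma~\ref{l:tree}(ii) to $A_k$ to get a number $\Gamma$ with $\opt\le\Gamma=O(\opt)$. Let $j\in\{1,\dots,k\}$ be the smallest index with $(k-j)f_{j+1}\le\Gamma$. Define
\[
A=A_j,\qquad s=k-j,\qquad\varphi=\Gamma/(s+1).
\]
So $A$ leaves $s$ centers unused, and $\varphi$ is the price of a center. By \eqref{e:upper}, $\cost(A)=O(\opt)$.

If $j>1$, then $f_j>\varphi$ by the minimality of $j$. Together with \eqref{e:lower}, this shows that every solution $S$ satisfies
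\begin{equation}\label{e:few}
(k-|S|)\,\varphi\le\cost(S)+\Gamma.
\end{equation}
This also holds for $j=1$, where $k\varphi=\Gamma$.

Let $X=A_{j'}$, where $j'\ge j$ is the smallest index with $f_{j'+1}\le\eps\varphi$. If $j'>j$, then \eqref{e:lower} gives $\cost(A)\ge(j'-j)\eps\varphi$. Hence
\begin{equation}\label{e:extra}
|X\setminus A|=O\bigl((s+1)/\eps\bigr),\qquad\text{and so}\qquad|X|=O(k/\eps).
\end{equation}
For each $p\in P$, let $a(p)\in A$ be the approximate nearest neighbor given by Lemma~\ref{l:tree}(ii).

\paragraph{Guards.}
List $A$ in the quadtree order, and let $G_1$ consist of every $\eps^{-1}$-th element, starting at a uniformly random offset. In the same way, let $G_2$ consist of every $\eps^{-2}$-th element of $X\setminus A$. The \emph{guards} are the points of $G=G_1\cup G_2$. They will all be opened. A cell without a guard contains fewer than $2\eps^{-2}$ points of $X$.

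Assume for the moment that $G\ne\emptyset$, and let $\rho(y)=\D(y,G)$. This function is $1$-Lipschitz. For $y\in P$, compute an estimate with $\rho(y)\le\hat\rho(y)\le4\sqrt d\,\rho(y)$. For other locations put $\hat\rho=\rho$. Input points located at guards cost nothing, and we ignore them.

\paragraph{Labels.}
Let $\Lambda=\eps^{-1/\eps}$. Pick a uniformly random integer $0\le\tau<\log_2\Lambda$, and put $\lambda_b=2^\tau\Lambda^b$ for $b\in\mathbb Z$. The interval $[\lambda_b,\lambda_{b+1})$ is \emph{band} $b$.

Band $b$ has its own grid of \emph{boxes} of side $\Delta_b=\lambda_{b+1}/\eps$. It is shifted by $\Delta_b\xi$, where $\xi\in[0,1)^d$ is one uniformly random vector. The \emph{label} of a location $y\notin G$ consists of the band containing $\hat\rho(y)$, and the box of that band containing $y$. For a set $Y$ and a label $i$, let $Y_i$ be the set of points of $Y\setminus G$ with label $i$.

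\paragraph{Pieces.}
A point $p\in P$ is \emph{near} if $\|p-a(p)\|\le\hat\rho(p)/(8\sqrt d)$, and \emph{far} otherwise. Its \emph{anchor} is $a(p)$ if it is near, and $p$ itself if it is far. In both cases the anchor is within $\rho(p)/2$ of $p$. A far point has $\rho(p)=O(\D(p,A))$.

The \emph{piece} $P^i$ consists of the points whose anchor has label $i$. Its \emph{cap} is $k_i=2|X_i|$.

Suppose that label $i$ has band $b$. By the Lipschitz property, every $p\in P^i$ has $\Omega(\lambda_b)\le\rho(p)\le2\lambda_{b+1}$, and its nearest guard is within $3\Delta_b$ of the box. The \emph{fixed centers} of the piece form a set $F^i\subseteq G$ with three properties:
\begin{itemize}
\item its points are within $O(\Delta_b)$ of the box;
\item they are at least $\eps\lambda_b$ apart;
\item every guard within $3\Delta_b$ of the box is within $O(\eps\lambda_b)$ of $F^i$.
\end{itemize}
Consequently
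\begin{equation}\label{e:fixed}
\D(p,F^i)\le(1+O(\eps))\,\rho(p)\qquad\text{for all }p\in P^i.
\end{equation}
The algorithm computes $F^i$ only when $k_i>0$.

If $G=\emptyset$, then $|X|<2\eps^{-2}$. In this case we give all locations the same label, call all points near, and use no fixed centers.

\begin{lemma}\label{l:size}
There is a $K=2^{O(\eps^{-1}\log\eps^{-1})}$, with $K\ge\Lambda$, such that $k_i+|F^i|\le K$ for every piece. Only $O(k/\eps)$ pieces have a positive cap. The construction takes expected $O(n)+K^{O(1)}k$ time.
\end{lemma}

\begin{proof}
Assume $G\neq\emptyset$, as the other case is clear. A point $x\in X_i$ has $\rho(x)\ge\lambda_b/(4\sqrt d)$. So it lies in a quadtree cell of side $\Theta(\lambda_b)$ that contains no guard. The box meets $O((\Lambda/\eps)^d)$ cells of this side, and hence $|X_i|=O(\eps^{-2}(\Lambda/\eps)^d)$. A packing argument gives $|F^i|=O((\Lambda/\eps^2)^d)$. The number of positive caps is at most $|X|$.

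Labels and pieces are found by hashing. To compute $F^i$, take some $x\in X_i$ and its cell of side $\Theta(\rho(x))$ from Lemma~\ref{l:tree}(ii). Climb to the first cell $\square$ of side at least $(3+\sqrt d)\Delta_b$, or to the root. The cube $\N_1(\square)$ contains all relevant guards.

From the cells of this cube, descend to cells of side $\Theta(\eps\lambda_b)$. Take one guard from each cell that has one, using a guard stored at each node of the compressed quadtree. Thin the result greedily to a separated set. This takes $K^{O(1)}$ time per piece.
\end{proof}

\subsection{Proof of correctness}

\subsubsection{Few points are affected by boundaries}

Call a location $y\notin G$ \emph{safe} if
\begin{itemize}
\item the interval $[\eps\rho(y)/2,\ 16\sqrt d\,\rho(y)]$ lies in a single band, and
\item the ball of radius $3\rho(y)$ around $y$ lies in a single box of that band.
\end{itemize}
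Given $G$, the first condition fails with probability $O(\log\eps^{-1}/\log\Lambda)=O(\eps)$. If it holds, the radius of the ball is at most $\eps$ times the side of a box, so the second condition fails with probability $O(\eps)$.

A point of $P$ is \emph{good} if its anchor is safe, and \emph{bad} otherwise. Let $B$ be the set of unsafe points in $A\setminus G$. If $G=\emptyset$, every location counts as safe. Each point of $A$ belongs to $G_1\cup B$ with probability $O(\eps)$, and
\begin{equation}\label{e:bad}
\Ex[\cost(P_{\rm bad},A)]=O(\eps)\,\opt.
\end{equation}

\begin{lemma}\label{l:local}
Let $Y\supseteq G\cup B$ be a finite nonempty set, and let $p\in P^i$.
\begin{enumerate}
\item[(i)] If $p$ is bad, then $\D(p,Y_i\cup F^i)=O(\D(p,A))$.
\item[(ii)] If $p$ is good and $o$ is its nearest point in $Y$, then either $o\in Y_i$, or $\D(p,F^i)\le(1+O(\eps))\|p-o\|$.
\end{enumerate}
\end{lemma}

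\begin{proof}
The claim is trivial if $G=\emptyset$.

(i) If $p$ is near, then $a(p)\in B$ has label $i$, so $a(p)\in Y_i$. If $p$ is far, use \eqref{e:fixed} and $\rho(p)=O(\D(p,A))$.

(ii) Since $Y\supseteq G$, we have $\|p-o\|\le\rho(p)$. If $\rho(o)<\eps\rho(p)$, then $\|p-o\|\ge(1-\eps)\rho(p)$, and \eqref{e:fixed} gives the second alternative.

Otherwise $\eps\rho(p)\le\rho(o)\le2\rho(p)$. The anchor $y$ of $p$ satisfies $\frac23\rho(y)\le\rho(p)\le2\rho(y)$. Thus $\|o-y\|\le3\rho(y)$, and both $\hat\rho(o)$ and $\hat\rho(y)$ lie in $[\eps\rho(y)/2,\ 16\sqrt d\,\rho(y)]$. As $y$ is safe, $o$ has the same label as $y$.
\end{proof}

\subsubsection{Making room for the guards}

Let $\mathcal E$ be the event $|G_2|\le s$. By \eqref{e:extra}, $\Ex|G_2|=O(\eps(s+1))$, so Markov's inequality gives $\Pr[\mathcal E]=1-O(\eps)$.

\begin{lemma}\label{l:room}
On the event $\mathcal E$ there is a random set $C'\supseteq G\cup B$ of at most $k$ centers, such that
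\[
\Ex\bigl[(\cost(C')-\opt)\,\mathbf 1_{\mathcal E}\bigr]=O(\eps)\,\opt.
\]
\end{lemma}

\begin{proof}
Let $C^*$ be an optimal set of exactly $k$ centers. Map each $a\in A$ to its nearest center $\eta(a)\in C^*$, and let $Z=C^*\setminus\eta(A)$. For $o\in\eta(A)$, call the closest point of $\eta^{-1}(o)$ the \emph{mate} of $o$. Exactly $|Z|-s$ points of $A$ are not mates. In particular $|Z|\ge s$.

We modify $C^*$ in three steps.
\begin{enumerate}
\item Replace each $o\in\eta(A)$ by its mate, if the mate is in $G_1\cup B$.
\item Add $G_2$ and the points of $G_1\cup B$ that are not mates. Let $t$ be the number of these points.
\item Delete a uniformly random set of $t$ centers of $Z$.
\end{enumerate}
The last step is possible on $\mathcal E$, because $t\le(|Z|-s)+s$.

We have $\Ex[|G_2|\mathbf 1_{\mathcal E}]=O(\eps s)$. Indeed, the left side vanishes if $s=0$, and otherwise $s+1\le2s$. Therefore $\Ex[t\mathbf 1_{\mathcal E}]=O(\eps|Z|)$. So each center of $C^*$ is replaced or deleted with probability $O(\eps)$.

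Consider a point $p$ that loses its center. Let $a$ be its nearest point of $A$, and let $o=\eta(a)$. Either $o$ or its mate belongs to $C'$. The mate is within $\|o-a\|$ of $o$, and $\|o-a\|\le\D(p,A)+\D(p,C^*)$. Hence $\D(p,C')\le3\D(p,A)+2\D(p,C^*)$. The expected increase in cost is thus $O(\eps)(\cost(A)+\opt)$.
\end{proof}

\subsubsection{Respecting the caps}

The set $C'$ may put too many centers in one piece. Call label $i$ \emph{overfull} if $|C'_i|>2|X_i|$. Let $C^i=X_i$ if $i$ is overfull, and $C^i=C'_i$ otherwise. Then $|C^i|\le k_i$.

\begin{lemma}\label{l:caps}
On the event $\mathcal E$, we have $|G|+\sum_i|C^i|\le k$ and
\[
\sum_i\cost(P^i,C^i\cup F^i)\le(1+O(\eps))\cost(C')+O(\eps)\,\opt+O(\cost(P_{\rm bad},A)).
\]
\end{lemma}

\begin{proof}
Let $r$ be the number of centers of $C'$ with overfull labels. An overfull label loses more than half of its centers, so $|G|+\sum_i|C^i|\le k-r/2$.

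Both $C'$ and $X$ contain $G\cup B$, so Lemma~\ref{l:local} applies to both. The bad points pay $O(\cost(P_{\rm bad},A))$ in total. A good point $p\in P^i$ pays at most $(1+O(\eps))\D(p,C')^z$, unless $i$ is overfull and the nearest center $o\in C'$ of $p$ lies in $C'_i$. In that exceptional case it pays at most $(1+O(\eps))\D(p,X)^z$.

These bounds show, first, that $S=G\cup\bigcup_iC^i$ has cost $O(\cost(C')+\cost(A))$. As $|S|\le k-r/2$, inequality \eqref{e:few} gives
\[
r\varphi=O(\cost(C')+\opt).
\]
Second, apply Lemma~\ref{l:gain} to $X$ and to each of the $r$ centers $o$. Over all exceptional points, the differences $\D(p,X)^z-\|p-o\|^z$ sum to at most $O(r\cdot\eps\varphi)$. By the last display this is $O(\eps)(\cost(C')+\opt)$.
\end{proof}

Both $\cost(C')-\opt$ and $\cost(P_{\rm bad},A)$ are nonnegative. Markov's inequality, applied to Lemma~\ref{l:room} and to \eqref{e:bad}, now yields the decomposition.

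\begin{theorem}[Decomposition]\label{t:pieces}
Let $P$ be as in Lemma~\ref{l:grid}, and let $K=2^{O(\eps^{-1}\log\eps^{-1})}$ be as in Lemma~\ref{l:size}. In expected $O(n)+K^{O(1)}k$ time one can compute guards $G\subseteq P$, and a partition of the other points into pieces $P^i$ with caps $k_i$. Each piece has fixed centers $F^i\subseteq G$, with $k_i+|F^i|\le K$. Only $O(k/\eps)$ caps are positive, and for those the sets $F^i$ are computed.

With probability at least $0.95$, there are sets $C^i\subseteq\R^d$ with
\[
|C^i|\le k_i,\qquad|G|+\sum_i|C^i|\le k,\qquad\sum_i\cost(P^i,C^i\cup F^i)\le(1+O(\eps))\,\opt.
\]
\end{theorem}

\section{A $(1+\eps)$-Approximation for $k$-Median}\label{s:median}

Everything before Theorem~\ref{t:median} holds for both values of $z$. We only process nonempty pieces with a positive cap, and we write $n_i=|P^i|$.

\subsection{Solving one piece}

We first shrink the piece with the exponential grid of \cite{HM04}. Let $r(p)=\|p-a(p)\|$, and let $\bar r^z$ be the average of $r(p)^z$ over $P^i$. Let the \emph{scale} of $p$ be $\max\{r(p),\bar r\}$, rounded up to a power of two. Group the points of scale $\sigma$ by a grid of side $\eps\sigma$, and replace each group by one of its points, weighted by the size of the group. If $\bar r=0$, just merge equal points. This takes expected $O(n_i)$ time. Call the result $Q^i$.

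Since $r(p)\le n_i\bar r$, there are $O(\log2n_i)$ scales. At each scale, the near points occupy $O(\eps^{-d})$ cells around each point of $X_i$. The far points lie in the box and have $r(p)=\Omega(\lambda_b)$, so they occupy $O((\Lambda/\eps^2)^d)$ cells. Thus $Q^i$ has $K^{O(1)}\log2n_i$ distinct points.

Over all pieces, the $z$th powers of the displacements sum to $O(\eps^z\cost(A))$. By Observation~\ref{o:move}, replacing the pieces by the sets $Q^i$ changes the $z$th root of any total cost by $O(\eps)\opt^{1/z}$.

A \emph{solver} is an algorithm that, with constant probability, finds a $(1+\eps)$-approximate clustering of a set with integer weights. Let $T(M,W)$ bound its expected time on $M$ points of total weight $W$, with at most $K$ centers. For $0\le\ell\le k_i$, let
\[
v_i(\ell)=\min_{|C|\le\ell}\cost(Q^i,C\cup F^i).
\]
If there are no fixed centers, we omit $\ell=0$.

\begin{lemma}\label{l:table}
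One can compute, for all $\ell\le k_i$, a set of at most $\ell$ centers whose cost $t_i(\ell)$, on $Q^i$ and together with $F^i$, satisfies $\Ex[t_i(\ell)]\le(1+O(\eps))v_i(\ell)$. The expected time is
\begin{equation}\label{e:time}
(K\log2n_i)^{O(1)}\cdot T\bigl(K^{O(1)}\log2n_i,\ K^{O(1)}n_i\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $v=v_i(\ell)$. If $F^i$ is empty, we run the solver on $Q^i$ directly.

Otherwise, let $\sigma=\eps\lambda_b$, and let $D=O(\Delta_b)$ bound the diameter of $Q^i\cup F^i$, with $D\ge\sigma$. Then $v\le n_iD^z$. Add each point of $F^i$ to $Q^i$ with weight
\[
H=\bigl\lceil n_i\,(4D/(\eps\sigma))^z\bigr\rceil=K^{O(1)}n_i,
\]
and run the solver with $\ell+|F^i|$ centers.

If it succeeds, its solution $C$ costs at most $(1+\eps)v$. So each $g\in F^i$ has $\D(g,C)^z\le2v/H$, and in particular $\D(g,C)<\sigma/2$. Different points of $F^i$ thus have different nearest centers in $C$. Replace these centers by the points of $F^i$, which leaves at most $\ell$ other centers. By Observation~\ref{o:move}, the $z$th root of the cost grows by at most $(2n_iv/H)^{1/z}=O(\eps)v^{1/z}$. We discard any run that leaves more than $\ell$ other centers.

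As a fallback, start from $F^i$ and add the farthest point $\ell$ times \cite{Gon85}. If the largest remaining distance is $R$, there are $\ell+1$ points at distance at least $R$ from each other and from $F^i$. So $v\ge(R/2)^z$, and the fallback costs at most $2^zn_iv$. Run the solver $O(\log(n_i/\eps))$ times, and keep the best of all these solutions.
\end{proof}

\subsection{Distributing the budget}

Reusing solutions for smaller $\ell$, we may assume that each table $t_i$ is nonincreasing.

\begin{lemma}\label{l:knap}
Given $q$ nonincreasing tables $t_i:\{0,\dots,k_i\}\to\R$ with $k_i\le K$, and an integer $\kappa\ge0$, one can minimize $\sum_it_i(\ell_i)$ subject to $\sum_i\ell_i\le\kappa$ in $qK^{O(1)}$ time.
\end{lemma}

\begin{proof}
Assume $\sum_ik_i>\kappa$, since otherwise the problem is trivial. Compute the lower convex hull of each table. Take the hull edges in order of increasing slope, stopping at the first one that would exceed the budget. Weighted median selection finds this edge in $O(qK)$ time, without sorting. If its slope is $-\theta$, we obtain a vector $\ell^*$ with $\kappa-K<\sum_i\ell^*_i\le\kappa$, in which each $\ell_i^*$ minimizes $t_i(\ell)+\theta\ell$.

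Some optimal vector $\ell$ has sum exactly $\kappa$. Choose one that differs from $\ell^*$ in the fewest coordinates. No nonempty subset of the nonzero differences $\ell_i-\ell_i^*$ sums to zero, because undoing it would not increase the cost.

These differences lie in $[-K,K]$, and their sum lies in $[0,K)$. Order them by taking a positive one when the running sum is at most zero, and otherwise a negative one if any remains. All running sums then lie in $(-K,K]$, and they are distinct. So fewer than $2K$ coordinates differ.

For each nonzero $\delta\in[-K,K]$, select the $2K$ tables with the smallest $t_i(\ell_i^*+\delta)-t_i(\ell_i^*)$, or all tables where this is defined if there are fewer. A change by $\delta$ in any other table can be moved, at no loss, to a table that was selected for $\delta$ and is unchanged. Only $O(K^2)$ tables therefore need to change, and dynamic programming handles them in $K^{O(1)}$ time.
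\end{proof}

The algorithm computes the decomposition and the tables, applies Lemma~\ref{l:knap} with $\kappa=k-|G|$, and outputs $G$ together with the selected centers. If $|G|>k$ it outputs $A$. If $G=\emptyset$ there is only one table, and we take its best entry with $\ell\le k$.

Condition on the success event of Theorem~\ref{t:pieces}, and put $\ell_i=|C^i|$. The sum $\sum_i(t_i(\ell_i)-v_i(\ell_i))$ is nonnegative and has expectation $O(\eps)\opt$. So it is $O(\eps)\opt$ with probability $0.98$. The vector chosen by the algorithm is at least as good as $(\ell_i)$, and pieces with cap zero have the same cost under every choice. Undoing the snapping, the output costs $(1+O(\eps))\opt$. Including Lemma~\ref{l:grid}, the success probability is at least $9/10$.

The expected time is $O(n)+K^{O(1)}k$, plus the sum of \eqref{e:time} over $O(k/\eps)$ pieces. To bound this sum, note that $\log_2x\le3c\,x^{1/(2c)}$ for $x\ge2$ and $c\ge1$. Hence, for every $J\ge0$,
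\begin{equation}\label{e:absorb}
J(\log_2x)^c\le J(3c)^c\sqrt x\le x+J^2(3c)^{2c}.
\end{equation}

For $k$-median, \cite[Theorem 5.5]{HM04} provides a solver with
\[
T(M,W)=O(M\log^2W+K^5\log^9W+\varrho K^2\log^5W).
\]
By \eqref{e:absorb}, one piece then takes $O(n_i)+(\varrho K)^{O(1)}$ time. Since $d\ge2$, the second term again has the form $\varrho$.

\begin{theorem}[$k$-median]\label{t:median}
Given $n$ points in $\R^d$, an integer $k\le n$ and $0<\eps<1/2$, one can compute in expected time
\[
O(n+\varrho k),\qquad\varrho=\exp\Bigl(O\bigl((\eps^{-1}\log\eps^{-1})^{d-1}\bigr)\Bigr),
\]
a set of at most $k$ centers that is a $(1+\eps)$-approximate $k$-median clustering with probability at least $9/10$.
\end{theorem}

\section{A $(1+\eps)$-Approximation for $k$-Means}\label{s:means}

Only the solver changes. By \cite[Theorem 6.5]{HM04}, there is a $k$-means solver with
\[
T(M,W)=O(M\log^2W)+(K\eps^{-1}\log W)^{O(K)}.
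\]
By \eqref{e:absorb}, one piece takes $O(n_i)+K^{cK}$ time with this solver, for some constant $c$. The total is $O(n)+K^{O(K)}k$.

For a better dependence on $\eps$, we use this solver only when $n_i\ge K^{cK}$, where it takes $O(n_i)$ time. On the other pieces we use the scheme of \cite{CKSS26}. It computes a $(1+\eps)$-approximate $k$-means clustering of $W$ points in $2^{\widetilde O(1/\eps^{d-1})}W\polylog W$ time. We represent weights by repeated points.

These pieces have $W=K^{O(1)}n_i$ and $\log W\le K^{O(1)}$. So each takes $2^{\widetilde O(1/\eps^{d-1})}K^{O(1)}n_i$ time, and the factor $K^{O(1)}$ is absorbed by the exponential.

\begin{theorem}[$k$-means]\label{t:means}
Given $n$ points in $\R^d$, an integer $k\le n$ and $0<\eps<1/2$, one can compute in expected time
\[
\min\Bigl\{2^{\widetilde O(1/\eps^{d-1})}\,n,\ \ O(n)+2^{2^{O(\eps^{-1}\log\eps^{-1})}}k\Bigr\}
\]
a set of at most $k$ centers that is a $(1+\eps)$-approximate $k$-means clustering with probability at least $9/10$.
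\end{theorem}

\section{Conclusions}\label{s:concl}

In fixed dimension, approximate clustering with an arbitrary number of centers reduces in linear time to approximate clustering with a number of centers that depends only on $\eps$. We leave the following questions open.
\begin{enumerate}
\item For $k$-means, our bound that separates $n$ from $\eps$ is doubly exponential in $1/\eps$. Can it be made to match Theorem~\ref{t:median}? A version of \cite{CKSS26} that is polynomial in the number of distinct points and in $\log W$ would suffice.
\item Is there a deterministic linear-time scheme?
\item Does linear time remain possible when the centers must come from a separate set of candidates?
\item Can the number of centers per piece be made polynomial in $1/\eps$?
\end{enumerate}

\begin{thebibliography}{CKSS26}\small
\bibitem[ARR98]{ARR98} S. Arora, P. Raghavan and S. Rao. Approximation schemes for Euclidean $k$-medians and related problems. \emph{STOC}, 1998.
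\bibitem[BG13]{BG13} Y. Bartal and L.-A. Gottlieb. A linear time approximation scheme for Euclidean TSP. \emph{FOCS}, 2013.
\bibitem[Cha08]{Cha08} T. M. Chan. Well-separated pair decomposition in linear time? \emph{Inform. Process. Lett.} 107, 2008.
\bibitem[CFS21]{CFS21} V. Cohen-Addad, A. E. Feldmann and D. Saulpic. Near-linear time approximation schemes for clustering in doubling metrics. \emph{J. ACM} 68, 2021.
\bibitem[CKSS26]{CKSS26} V. Cohen-Addad, Karthik C. S., D. Saulpic and C. Schwiegelshohn. Almost-optimal upper and lower bounds for clustering in low dimensional Euclidean spaces. arXiv:2603.09846, 2026.
\bibitem[CKM19]{CKM19} V. Cohen-Addad, P. N. Klein and C. Mathieu. Local search yields approximation schemes for $k$-means and $k$-median in Euclidean and minor-free metrics. \emph{SIAM J. Comput.} 48, 2019.
\bibitem[DS24]{DS24} M. Dupr\'e la Tour and D. Saulpic. Almost-linear time approximation algorithm to Euclidean $k$-median and $k$-means. Preprint, 2024.
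\bibitem[EW20]{EW20} F. Eisenbrand and R. Weismantel. Proximity results and faster algorithms for integer programming using the Steinitz lemma. \emph{ACM Trans. Algorithms} 16, 2020.
\bibitem[FRS19]{FRS19} Z. Friggstad, M. Rezapour and M. R. Salavatipour. Local search yields a PTAS for $k$-means in doubling metrics. \emph{SIAM J. Comput.} 48, 2019.
\bibitem[Gon85]{Gon85} T. F. Gonzalez. Clustering to minimize the maximum intercluster distance. \emph{Theoret. Comput. Sci.} 38, 1985.
\bibitem[HM04]{HM04} S. Har-Peled and S. Mazumdar. Coresets for $k$-means and $k$-median clustering and their applications. \emph{STOC}, 2004. Theorem numbers refer to arXiv:1810.12826.
\bibitem[HR15]{HR15} S. Har-Peled and B. Raichel. Net and prune: a linear time algorithm for Euclidean distance problems. \emph{J. ACM} 62, 2015.
\bibitem[HoM85]{HoM85} D. S. Hochbaum and W. Maass. Approximation schemes for covering and packing problems in image processing and VLSI. \emph{J. ACM} 32, 1985.
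\bibitem[KR07]{KR07} S. G. Kolliopoulos and S. Rao. A nearly linear-time approximation scheme for the Euclidean $k$-median problem. \emph{SIAM J. Comput.} 37, 2007.
\bibitem[Mat00]{Mat00} J. Matou\v sek. On approximate geometric $k$-clustering. \emph{Discrete Comput. Geom.} 24, 2000.
\bibitem[MP03]{MP03} R. R. Mettu and C. G. Plaxton. The online median problem. \emph{SIAM J. Comput.} 32, 2003.
\end{thebibliography}

\appendix
\section{Quadtree Neighbors in Linear Time}\label{a:tree}

This appendix proves Lemma~\ref{l:tree}.

\paragraph{Essential cells are few.}
There are fewer than $n$ branching cells. To count crowded cells, fix a minimum spanning tree of the distinct locations. A crowded cell of level $i$ contains a point within $41\sqrt d\,2^i$ of a point outside it. The tree path between these two points has no edge longer than this, and one of its edges leaves the cell. Charge the cell to that edge.

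An edge is charged at most twice per level. An edge of length $l$ is charged at level $i$ only if $2^i\ge l/(41\sqrt d)$ and the grid of that level cuts it. The cut has probability $O(l/2^i)$. Summing over $i$, each edge is charged $O(1)$ times in expectation.

\paragraph{Navigation.}
For polynomially bounded integer coordinates, the quadtree order and the compressed quadtree can be computed in $O(n)$ time by radix sorting \cite{Cha08}. Represent a nonempty cell by its level and by the compressed node that holds the same points. Parents and children are then accessible in constant time.

Only crowded cells have nonempty neighbors, and these neighbors are crowded too. The parent of a crowded cell is essential. We therefore process the levels from the top. At each level we hash the nonempty children of the essential cells one level up, and look up the $81^d$ positions around each child. This finds all crowded cells of the level and their neighbors. The total expected time is linear in the number of essential cells, which proves (i).

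\paragraph{Nearest neighbors.}
Store at each compressed node a point of $Y$ below it, if there is one. Say that a cell \emph{sees} $Y$ if $\N_1(\square)$ contains a point of $Y$. The root sees $Y$, and so does the parent of any cell that sees $Y$.

For $p\notin Y$, let $\square$ be the smallest cell that contains $p$ and sees $Y$, and let $i$ be its level. Then $\D(p,Y)\ge2^{i-1}$, while any point of $Y$ in $\N_1(\square)$ is within $2\sqrt d\,2^i$ of $p$. The cell $\square$ is essential, since otherwise its only nonempty child would contain that point of $Y$.

So it is enough to scan the essential cells that see $Y$, and to answer for the points in each of their children that does not. Every point outside $Y$ is answered exactly once, which proves (ii). \qed

\end{document}
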